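\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all,cmtip]{xy}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cat}[1]{\mathcal{#1}}
\newcommand{\h}{\mathrm{h}}
\newcommand{\w}{\mathrm{w}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\add}{\mathrm{add}}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\lin}{\mathrm{lin}}
\newcommand{\Fun}{\operatorname{Fun}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\map}{\operatorname{map}}
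\newcommand{\Mul}{\operatorname{Mul}}
\newcommand{\Kb}{\operatorname{K}^{\mathrm{b}}}
\newcommand{\Chb}{\operatorname{Ch}^{\mathrm{b}}}
\newcommand{\Sp}{\mathsf{Sp}}
\newcommand{\Spc}{\mathsf{S}}
\newcommand{\Fin}{\mathsf{Fin}_{*}}
\newcommand{\Cat}{\mathsf{Cat}_{\infty}}
\newcommand{\pt}[1]{\langle #1\rangle}

\title[Monoidality of the weight complex functor]{Monoidality of the weight complex functor follows from an end formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
    Aoki proved that the weight complex functor of a stable symmetric monoidal
    $\infty$-category with a compatible bounded weight structure is symmetric
    monoidal. We give a short proof of this theorem. We write the space of
    symmetric monoidal functors as an end over finite pointed sets and observe
    that restriction to the heart is an equivalence on each term. The argument
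    uses neither Day convolution nor tensor products of $\infty$-categories,
    and it also gives uniqueness of the refinement.
\end{abstract}

\maketitle

\section{Introduction}

Bondarko's weight complex functor \cite{Bondarko} assigns to an object of a
triangulated category with a weight structure a complex of objects of the heart.
For the Chow weight structure it turns a geometric motive into a bounded complex
of Chow motives. Sosnilo \cite{Sosnilo} constructed the functor for every stable
$\infty$-category with a bounded weight structure. Aoki
\cite[Corollary~4.5]{Aoki} then proved that it is symmetric monoidal when the
weight structure is compatible with the tensor product; a dg version had been
stated by Bachmann \cite[Lemma~20]{Bachmann}.

This paper gives a new proof of Aoki's theorem
(Corollary~\ref{cor:main}) and of the extension theorem behind it,
\cite[Theorem~4.3]{Aoki} (Corollary~\ref{cor:extension}).
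For motives the conclusion reads as follows:

\begin{theorem*}[Aoki]
    Over a perfect field $k$, the weight complex functor
    \[
        \operatorname{DM}_{\mathrm{gm}}^{(\mathrm{eff})}(k;\mathbb{Q})
        \to \Kb(\operatorname{Chow}^{(\mathrm{eff})}(k;\mathbb{Q}))
    \]
    admits a symmetric monoidal refinement.
\end{theorem*}

The earlier proofs that we know proceed by building auxiliary monoidal
structures. Aoki equips three categories of spectral presheaves with
convolution products, develops symmetric monoidal Yoneda embeddings for them,
and compares the results. Binda, Gallauer and Vezzani
\cite[Proposition~3.27]{BGV} recast the theorem as a universal property with
presentable target; this is the statement closest to our
Theorem~\ref{thm:main}. One can also combine Sosnilo's work with the fact that
the stable envelope is a symmetric monoidal functor, for which see
\cite[Section~3.4]{LMRSW} and \cite[Section~3]{NW}. That route requires tensor
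products of additive and of stable $\infty$-categories, and a comparison between
them. An analogue for unbounded weight structures is given in \cite{NP}.

Our proof involves only the monoidal structures that occur in the statement.
A symmetric monoidal functor $\cat{C}\to\cat{D}$ is a natural transformation of
diagrams indexed by finite pointed sets. The space of such functors is
therefore a limit of the spaces $\Map(\cat{C}^m,\cat{D}^n)$. For exact functors,
each term can be cut down to a product of spaces of functors that are exact in
each variable. These extend uniquely from the heart, one variable at a time,
and passing to the limit finishes the proof.

The one-variable extension property is due to Sosnilo, and we include a proof.
The end formula is due to Glasman \cite{Glasman} and
Gepner--Haugseng--Nikolaus \cite{GHN}. The idea of controlling monoidal
structures by universal properties in several variables is familiar from
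\cite[Section~4.8.1]{HA}. What we contribute is the direct passage from these
properties to monoidal functors, through Proposition~\ref{prop:end}.

\subsection*{Outline}

Section~\ref{sec:prelim} lists the general results we quote and describes
symmetric monoidal functors as a limit. Section~\ref{sec:weights} proves what
is needed about weight structures and defines the weight complex functor.
The two are put together in Section~\ref{sec:main}.

\section{Preliminaries on $\infty$-categories}\label{sec:prelim}

Our terminology is that of \cite{HA}. We write $\Spc$ and $\Sp$ for the
$\infty$-categories of spaces and spectra, and $\cat{X}^{\simeq}$ for the
maximal subgroupoid of $\cat{X}$. For $\infty$-categories $\cat{X}$ and
$\cat{Y}$ we put $\Map(\cat{X},\cat{Y})=\Fun(\cat{X},\cat{Y})^{\simeq}$.
After enlarging the universe, we may assume that the $\infty$-categories given
in our statements are small.

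\subsection{Additive and exact functors}

An $\infty$-category is \emph{additive} if it admits finite products and
coproducts and has an additive homotopy category. A functor is \emph{additive}
if it preserves finite products. The full subcategories of $\Fun$ on the additive and
on the exact functors are denoted by $\Fun^{\add}$ and $\Fun^{\ex}$.
We quote three standard facts.

\begin{enumerate}
    \item[(A)]
        For stable $\cat{C}$, composition with $\Omega^{\infty}$ identifies
        $\Fun^{\ex}(\cat{C},\Sp)$ with the $\infty$-category of left exact
        functors $\cat{C}\to\Spc$ \cite[Corollary~1.4.2.23]{HA}.
        In particular, mapping spaces lift to mapping spectra $\map(X,Y)$, and
        the Yoneda embedding lifts to a fully faithful exact functor
        $\cat{C}\to\Fun(\cat{C}^{\op},\Sp)$.
    \item[(B)]
        For additive $\cat{A}$, composition with $\Omega^{\infty}$ identifies
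        $\Fun^{\add}(\cat{A},\Sp_{\geq0})$ with the $\infty$-category of
        functors $\cat{A}\to\Spc$ preserving finite products
        \cite[Corollary~2.10]{GGN}.
    \item[(C)]
        In a stable $\infty$-category with small colimits, let $P$ be a set of
        compact objects such that every nonzero object receives a nonzero map
        from a shift of an object of $P$. Then $P$ generates under shifts and
        colimits \cite[Lemma~2.2.1]{SS}.
\end{enumerate}

\subsection{Symmetric monoidal functors}

Let $\Fin$ be the category of the pointed sets $\pt{m}=\{*,1,\dots,m\}$.
We view a symmetric monoidal $\infty$-category $\cat{X}$ as a functor
$\Fin\to\Cat$ satisfying the Segal condition, and a symmetric monoidal functor
as a natural transformation \cite[Section~2.4.2]{HA}. Thus the value at
$\pt{m}$ is $\cat{X}^m$, and $\alpha\colon\pt{m}\to\pt{n}$ acts by
\[
    \alpha_!\colon\cat{X}^m\to\cat{X}^n,\qquad
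    (X_i)_i\mapsto\Bigl(\bigotimes_{\alpha(i)=j}X_i\Bigr)_j .
\]
A symmetric monoidal functor with underlying functor $f$ has component $f^m$
at $\pt{m}$. We write $\Map^{\otimes}(\cat{X},\cat{D})$ for the space of
symmetric monoidal functors. Its fiber over $f\in\Map(\cat{X},\cat{D})$ is the
space of \emph{symmetric monoidal refinements} of $f$.

The space of natural transformations between two functors $F$ and $G$ is the
end of $\Map(F(-),G(-))$, naturally in $F$ and $G$
\cite[Proposition~2.3]{Glasman}, \cite[Proposition~5.1]{GHN}.
In our situation this says
\begin{equation}\label{eq:end}
    \Map^{\otimes}(\cat{X},\cat{D})\simeq
    \lim_{\alpha\colon\pt{m}\to\pt{n}}\Map(\cat{X}^m,\cat{D}^n).
\end{equation}
The limit is over the twisted arrow category of $\Fin$. The transition map from
the term at $\alpha$ to the term at $\beta\alpha\gamma$ is
$\varphi\mapsto\beta_!\varphi\gamma_!$. A symmetric monoidal functor with
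underlying functor $f$ has $\alpha_!\circ f^m$ as its coordinate at $\alpha$.

We say that $\cat{X}$ is \emph{additive} (respectively \emph{stable})
\emph{symmetric monoidal} if it is additive (respectively stable) and
$\otimes$ is additive (respectively exact) in each variable. Fix one of these
two cases for $\cat{X}$, and let \emph{linear} mean additive in the first case
and exact in the second. Let $\cat{D}$ be stable symmetric monoidal. We denote
by $\Map^{\otimes,\lin}(\cat{X},\cat{D})\subset\Map^{\otimes}(\cat{X},\cat{D})$
the union of the components whose underlying functor is linear.

\begin{definition}
    For a finite set $S$, let
    $\Mul_S(\cat{X},\cat{D})\subset\Fun(\cat{X}^S,\cat{D})$ be the full
    subcategory of functors that are linear in each variable; for
    $S=\emptyset$ this is $\cat{D}$. For $\alpha\colon\pt{m}\to\pt{n}$, let
    \[
        M_{\alpha}(\cat{X})\subset\Map(\cat{X}^m,\cat{D}^n)
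    \]
    be the union of the components of those $\varphi$ such that, for each
    $1\leq j\leq n$, the functor $\mathrm{pr}_j\circ\varphi$ is equivalent to
    the projection $\cat{X}^m\to\cat{X}^{\alpha^{-1}(j)}$ followed by some
    $\varphi_j\in\Mul_{\alpha^{-1}(j)}(\cat{X},\cat{D})$.
\end{definition}

\begin{proposition}\label{prop:end}
    With this notation, the following hold:
    \begin{enumerate}
        \item
            Composition with the projections is an equivalence
            \[
                \prod_{j=1}^{n}\Mul_{\alpha^{-1}(j)}(\cat{X},\cat{D})^{\simeq}
                \to M_{\alpha}(\cat{X}).
            \]
        \item
            The spaces $M_{\alpha}(\cat{X})$ form a subdiagram of the diagram
            in \eqref{eq:end}, and \eqref{eq:end} restricts to an equivalence
            $\Map^{\otimes,\lin}(\cat{X},\cat{D})\simeq
            \lim_{\alpha}M_{\alpha}(\cat{X})$.
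    \end{enumerate}
\end{proposition}

\begin{proof}
    (1) Write $\cat{X}^m=\cat{K}\times\cat{X}^{\alpha^{-1}(j)}$ and
    $\cat{E}=\Fun(\cat{X}^{\alpha^{-1}(j)},\cat{D})$. Composition with the
    projection is the constant diagram functor
    $\cat{E}\to\Fun(\cat{K},\cat{E})$. It is fully faithful because $\cat{K}$
    has a zero object. The claim now follows from the definition of
    $M_{\alpha}(\cat{X})$.

    (2) For $\varphi\in M_{\alpha}(\cat{X})$, the $k$th component of
    $\beta_!\varphi\gamma_!$ is the functor
    \[
        (X_l)_l\mapsto\bigotimes_{\beta(j)=k}\varphi_j
        \biggl(\Bigl(\bigotimes_{\gamma(l)=i}X_l\Bigr)_{i\in\alpha^{-1}(j)}\biggr).
    \]
    The variable $X_l$ occurs here once if $\beta\alpha\gamma(l)=k$ and does not
    occur otherwise. Since the tensor products and the $\varphi_j$ are linear
    in each variable, $\beta_!\varphi\gamma_!$ lies in
    $M_{\beta\alpha\gamma}(\cat{X})$. So we have a subdiagram.

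    Its terms are unions of components. Hence its limit is the union of the
    components of $\Map^{\otimes}(\cat{X},\cat{D})$ on which
    $\alpha_!\circ f^m\in M_{\alpha}(\cat{X})$ for all $\alpha$. For
    $\alpha=\mathrm{id}_{\pt{1}}$ this condition says that $f$ is linear.
    Conversely, if $f$ is linear, then
    $f^m\in M_{\mathrm{id}_{\pt{m}}}(\cat{X})$, and so
    $\alpha_!\circ f^m\in M_{\alpha}(\cat{X})$ by the previous paragraph.
\end{proof}

\section{Weight structures}\label{sec:weights}

\subsection{Definitions and first properties}

The material in this subsection is due to Bondarko \cite{Bondarko}.
We index homologically.

\begin{definition}
    A \emph{weight structure} on a stable $\infty$-category $\cat{C}$ consists
    of full subcategories $\cat{C}_{\w\geq n}=\cat{C}_{\w\geq0}[n]$ and
    $\cat{C}_{\w\leq n}=\cat{C}_{\w\leq0}[n]$, closed under retracts, such that:
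    \begin{enumerate}
        \item $\cat{C}_{\w\geq1}\subset\cat{C}_{\w\geq0}$ and
            $\cat{C}_{\w\leq0}\subset\cat{C}_{\w\leq1}$;
        \item $\Hom_{\h\cat{C}}(X,Y)=0$ whenever $X\in\cat{C}_{\w\leq0}$ and
            $Y\in\cat{C}_{\w\geq1}$;
        \item every $Z$ fits in a cofiber sequence $X\to Z\to Y$ with
            $X\in\cat{C}_{\w\leq0}$ and $Y\in\cat{C}_{\w\geq1}$.
    \end{enumerate}
    Its \emph{heart} is $\cat{C}_{\w\geq0}\cap\cat{C}_{\w\leq0}$. It is
    \emph{bounded} if every object lies in some
    $\cat{C}_{\w\geq m}\cap\cat{C}_{\w\leq n}$. An exact functor is
    \emph{weight exact} if it preserves both subcategories.
\end{definition}

\begin{lemma}\label{lem:heart}
    The heart $\cat{A}$ of a bounded weight structure on $\cat{C}$ has the
    following properties:
    \begin{enumerate}
        \item It is closed under finite direct sums, and $\map(X,Y)$ is
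            connective for all $X,Y\in\cat{A}$.
        \item It generates $\cat{C}$ under shifts and cofibers.
    \end{enumerate}
\end{lemma}

\begin{proof}
    If all maps from $\cat{C}_{\w\leq0}$ to $Z$ vanish, then in axiom~(3) the
    object $Z$ is a retract of $Y$. So $\cat{C}_{\w\geq1}$ is the right
    orthogonal of $\cat{C}_{\w\leq0}$, and dually $\cat{C}_{\w\leq0}$ is the
    left orthogonal of $\cat{C}_{\w\geq1}$. Thus each $\cat{C}_{\w\geq n}$ and
    $\cat{C}_{\w\leq n}$ contains $0$ and is closed under extensions.
    Together with axioms (1) and~(2), this proves the first assertion.

    For the second, take $Z\in\cat{C}_{\w\geq m}\cap\cat{C}_{\w\leq n}$ with
    $m\leq n$ and induct on $n-m$. If $m=n$, then $Z\in\cat{A}[m]$. Otherwise
    choose $X\to Z\to Y$ with $X\in\cat{C}_{\w\leq m}$ and
    $Y\in\cat{C}_{\w\geq m+1}$. The sequences $Y[-1]\to X\to Z$ and
    $Z\to Y\to X[1]$ show that $X\in\cat{C}_{\w\geq m}$ and
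    $Y\in\cat{C}_{\w\leq n}$. The inductive hypothesis applies to $X$ and $Y$,
    and $Z$ is the cofiber of $Y[-1]\to X$.
\end{proof}

\subsection{The weight complex functor}

The next statement is a form of \cite[Lemma~3.2 and Proposition~3.3]{Sosnilo}.
We prove it by the usual Morita argument, as in \cite{SS}; the computation with
connective mapping spectra is Sosnilo's.

\begin{proposition}[Sosnilo]\label{prop:one}
    Let $\cat{A}$ be the heart of a bounded weight structure on $\cat{C}$.
    For every stable $\infty$-category $\cat{E}$, restriction is an equivalence
    \[
        r\colon\Fun^{\ex}(\cat{C},\cat{E})\to\Fun^{\add}(\cat{A},\cat{E}).
    \]
\end{proposition}

\begin{proof}
    Suppose first that $\cat{E}=\Sp$. Both sides are stable and have small
    colimits, computed pointwise, so $r$ preserves colimits. For $X\in\cat{A}$
    put $h_X=\map(X,-)\colon\cat{C}\to\Sp$. By Lemma~\ref{lem:heart}(1), the
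    functor $rh_X$ has connective values. For exact $F\colon\cat{C}\to\Sp$ and
    additive $G\colon\cat{A}\to\Sp$, facts (A) and (B) and the Yoneda lemma
    show that evaluation at $\mathrm{id}_X$ gives equivalences
    \begin{gather*}
        \Map(h_X,F)\simeq\Omega^{\infty}F(X),\\
        \Map(rh_X,G)\simeq\Map(rh_X,\tau_{\geq0}G)\simeq\Omega^{\infty}G(X).
    \end{gather*}
    Hence the $h_X$ and the $rh_X$ are compact. By Lemma~\ref{lem:heart}(2), an
    exact functor vanishing on $\cat{A}$ is zero. So by (C) the $h_X$ generate
    the source of $r$, and the $rh_X$ its target, under shifts and colimits.

    Consider the objects $H$ such that $\Map(H,F)\to\Map(rH,rF)$ is an
    equivalence for all $F$. They include the $h_X$ by the formulas above and
    are closed under shifts and colimits. Thus $r$ is fully faithful. Its
    essential image is then closed under shifts and colimits and contains the
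    $rh_X$, so $r$ is an equivalence.

    In general, use (A) to view $\cat{E}$ as a full stable subcategory of
    $\widehat{\cat{E}}=\Fun(\cat{E}^{\op},\Sp)$. Applying
    $\Fun(\cat{E}^{\op},-)$ to the case just proved gives the assertion for
    $\widehat{\cat{E}}$. By Lemma~\ref{lem:heart}(2), an exact functor
    $\cat{C}\to\widehat{\cat{E}}$ lands in $\cat{E}$ if and only if its
    restriction to $\cat{A}$ does. This gives the assertion for $\cat{E}$.
\end{proof}

For an ordinary additive category $\cat{B}$, let $\Kb(\cat{B})$ be the dg nerve
of the category $\Chb(\cat{B})$ of bounded complexes. It is stable, and it
contains $\cat{B}$ as the complexes concentrated in degree $0$.

\begin{definition}\label{def:wc}
    Let $\cat{A}$ be the heart of a bounded weight structure on $\cat{C}$.
    The \emph{weight complex functor} $\cat{C}\to\Kb(\h\cat{A})$ is the exact
    extension of $\cat{A}\to\h\cat{A}\to\Kb(\h\cat{A})$ provided by
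    Proposition~\ref{prop:one}.
\end{definition}

The functor used in \cite{Sosnilo,Aoki} is exact and has the same restriction
to $\cat{A}$, so it agrees with this one.

\begin{example}\label{ex:Kb}
    If $\cat{B}$ is additive symmetric monoidal, the usual tensor product of
    complexes makes $\Kb(\cat{B})$ stable symmetric monoidal, and
    $\cat{B}\to\Kb(\cat{B})$ symmetric monoidal. Indeed, $\Kb(\cat{B})$ is the
    localization of $\Chb(\cat{B})$ at the chain homotopy equivalences
    \cite[Proposition~1.3.4.5]{HA}. These are preserved by tensoring with any
    complex, so the localization inherits a symmetric monoidal structure for
    which the localization functor is symmetric monoidal
    \cite[Proposition~4.1.7.4]{HA}. Tensoring with a complex is a dg functor
    preserving mapping cones, so it is exact on $\Kb(\cat{B})$.
\end{example}

\section{The main theorem}\label{sec:main}

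\begin{definition}
    A weight structure on a stable symmetric monoidal $\infty$-category
    $\cat{C}$ is \emph{compatible} if $\cat{C}_{\w\geq0}$ and
    $\cat{C}_{\w\leq0}$ are closed under finite tensor products, including the
    empty one.
\end{definition}

In this section $\cat{C}$ is stable symmetric monoidal with a bounded compatible
weight structure, and $\cat{A}$ is its heart. Then $\cat{A}$ is additive
symmetric monoidal and its inclusion in $\cat{C}$ is symmetric monoidal
\cite[Proposition~2.2.1.1]{HA}. Linear means exact for functors on $\cat{C}$
and additive for functors on $\cat{A}$.

\begin{lemma}\label{lem:multi}
    For every stable $\cat{D}$ and every finite set $S$, restriction is an
    equivalence $\Mul_S(\cat{C},\cat{D})\to\Mul_S(\cat{A},\cat{D})$.
\end{lemma}

\begin{proof}
    Both sides are stable, with finite limits and colimits computed pointwise.
    For $S=\emptyset$ there is nothing to prove. For $S=T\sqcup\{s\}$, currying
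    identifies the restriction functor with the composite
    \begin{align*}
        \Fun^{\ex}(\cat{C},\Mul_T(\cat{C},\cat{D}))
        &\to\Fun^{\ex}(\cat{C},\Mul_T(\cat{A},\cat{D}))\\
        &\to\Fun^{\add}(\cat{A},\Mul_T(\cat{A},\cat{D})).
    \end{align*}
    The first arrow is an equivalence by induction, and the second by
    Proposition~\ref{prop:one}.
\end{proof}

\begin{theorem}\label{thm:main}
    For every stable symmetric monoidal $\infty$-category $\cat{D}$,
    restriction is an equivalence
    \[
        \Map^{\otimes,\ex}(\cat{C},\cat{D})\to
        \Map^{\otimes,\add}(\cat{A},\cat{D}).
    \]
    Moreover, for every exact functor $f\colon\cat{C}\to\cat{D}$, restriction is
    an equivalence from the space of symmetric monoidal refinements of $f$ to
    that of $f|_{\cat{A}}$.
\end{theorem}

\begin{proof}
    The inclusion $\cat{A}\to\cat{C}$ induces a map between the diagrams in
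    \eqref{eq:end}, which carries $M_{\alpha}(\cat{C})$ into
    $M_{\alpha}(\cat{A})$. By Proposition~\ref{prop:end}(1) and
    Lemma~\ref{lem:multi}, each map $M_{\alpha}(\cat{C})\to M_{\alpha}(\cat{A})$
    is an equivalence. Taking the limit over $\alpha$ and using
    Proposition~\ref{prop:end}(2), we obtain the first assertion.

    Both horizontal arrows in the square
    \[
        \xymatrix{
            \Map^{\otimes,\ex}(\cat{C},\cat{D})\ar[r]\ar[d]
            &\Map^{\otimes,\add}(\cat{A},\cat{D})\ar[d]\\
            \Fun^{\ex}(\cat{C},\cat{D})^{\simeq}\ar[r]
            &\Fun^{\add}(\cat{A},\cat{D})^{\simeq}
        }
    \]
    are now equivalences, the lower one by Proposition~\ref{prop:one}.
    Comparing the fibers over $f$ and $f|_{\cat{A}}$ gives the second assertion.
\end{proof}

The following is \cite[Theorem~4.3 and Remark~4.4]{Aoki}, with ``canonical''
made precise by a uniqueness statement.

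\begin{corollary}\label{cor:extension}
    Let $\cat{C}'$ be stable symmetric monoidal with a compatible weight
    structure, not necessarily bounded, and let $\cat{A}'$ be its heart.
    Let $f\colon\cat{C}\to\cat{C}'$ be weight exact, and let $g$ be a symmetric
    monoidal refinement of the induced functor $\cat{A}\to\cat{A}'$. Then the
    space of symmetric monoidal refinements of $f$ extending $g$ is contractible.
\end{corollary}

\begin{proof}
    Composing $g$ with $\cat{A}'\to\cat{C}'$ gives a refinement of
    $f|_{\cat{A}}\colon\cat{A}\to\cat{C}'$. The space in question is the fiber
    over this point of the second equivalence in Theorem~\ref{thm:main}.
\end{proof}

\begin{corollary}\label{cor:main}
    The weight complex functor $\cat{C}\to\Kb(\h\cat{A})$ admits a symmetric
    monoidal refinement. Up to contractible choice, there is exactly one that
    extends the symmetric monoidal functor $\cat{A}\to\h\cat{A}\to\Kb(\h\cat{A})$.
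\end{corollary}

\begin{proof}
    Passing to homotopy categories preserves finite products, so $\h\cat{A}$ and
    $\cat{A}\to\h\cat{A}$ are symmetric monoidal. So is
    $\h\cat{A}\to\Kb(\h\cat{A})$, by Example~\ref{ex:Kb}. Their composite refines
    the restriction of the weight complex functor, and Theorem~\ref{thm:main}
    applies.
\end{proof}

\begin{remark}
    The proof works for any stable symmetric monoidal structure on
    $\Kb(\h\cat{A})$ together with a symmetric monoidal refinement of the
    inclusion of $\h\cat{A}$. In particular it works for the one defined by
    convolution in \cite[Section~4]{Aoki}.
\end{remark}

Finally, the Chow weight structure on
$\operatorname{DM}_{\mathrm{gm}}^{(\mathrm{eff})}(k;\mathbb{Q})$ is bounded, and
its heart is $\operatorname{Chow}^{(\mathrm{eff})}(k;\mathbb{Q})$
\cite[Section~6]{Bondarko}. This heart contains the unit and is closed under
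tensor products, which is the only consequence of compatibility that we have
used. The theorem in the introduction therefore follows from
Corollary~\ref{cor:main}.

\end{document}
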